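\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{conjecture}[theorem]{\indent\sc Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
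\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\MM}{\mathbf{MM}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\kb}{\overline{k}}

\title{\uppercase{Beilinson's regulator and the weak Leopoldt conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Jannsen (1989) conjectured that $H^2(G_S,H^i(X_{\kb},\QQ_p(n)))=0$ for a
  smooth projective variety $X$ over a number field $k$ and $n>i+1$. We show
  that this conjecture for $n\ge 2i+6$, and the weak Leopoldt conjecture for
  every variety and every prime $p$, follow from the surjectivity of
  Beilinson's real regulator for mixed motives. Nothing is assumed about
  $p$-adic regulators, and no upper bound for motivic cohomology is needed.
  We also obtain the whole range $n>i+1$ from the expected vanishing of
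  $\Ext^2$ between Nori motives. Both theorems are conditional. Their main
  ingredients, a vanishing criterion for Tate--Shafarevich groups and an
  embedding theorem for \'{e}tale homology, are unconditional.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $k$, and let $p$ be
a prime. Let $S$ be a finite set of places that contains those above $p$ and
$\infty$ and those where $X$ has bad reduction. Jannsen \cite{Jannsen-1989}
conjectured that
\begin{equation}
  \label{eqn:Jannsen}
  H^2(G_S,H^i(X_{\kb},\QQ_p(n)))=0
\end{equation}
for $n>i+1$. (His conjecture has a second range, $2n<i+1$, which we do not
treat.) The \textbf{weak Leopoldt conjecture} of Iwasawa theory
\cite{Greenberg-1989,Perrin-Riou-1995} amounts to \eqref{eqn:Jannsen} over
$k(\mu_{2p})$ for all but finitely many $n$. For $i=0$ these two statements
are theorems of Soul\'{e} \cite{Soule-1979} and Iwasawa \cite{Iwasawa-1973}.
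For $i>0$ the vanishing of $H^2$ has been obtained from additional structure,
such as an Euler system \cite{Rubin-2000,Kato-2004,Higher-rank-2026} or
automorphy \cite{Newton-Thorne-2023}.

For general $X$, the standard reason to believe \eqref{eqn:Jannsen} is a
dimension count from \cite{Jannsen-1989}. The vanishing of $H^2$ means that
$H^1$ has the same dimension as a real Deligne cohomology group. This is so if
both the real and the $p$-adic regulator are isomorphisms.

We prove that for large $n$ the $p$-adic regulator can be left out altogether,
and that only the surjectivity of the real regulator is needed. Thus the weak
Leopoldt conjecture, for all varieties and all $p$ at once, is reduced to
constructing enough motivic classes with nonzero periods. We do \emph{not}
prove either conjecture unconditionally.

\subsection*{Notation and conventions}

\paragraph{Representations.}
A \textbf{representation} is a continuous finite-dimensional
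$\QQ_p$-representation of $G_k=\Gal(\kb/k)$ that is unramified at almost all
places. Its dual is written $V^*$. We fix an embedding
$\iota\colon\overline{\QQ}_p\hookrightarrow\CC$. We say that $V$ has
\textbf{weights} in a set $I$ if for almost all $v$ every eigenvalue $\alpha$
of the geometric Frobenius at $v$ satisfies $|\iota(\alpha)|=(Nv)^{w/2}$ with
$w\in I$. So $\QQ_p(1)$ has weight $-2$.

\paragraph{Galois cohomology.}
Let $k_S$ be the maximal extension of $k$ unramified outside $S$, and
$G_S=\Gal(k_S/k)$. The finite set $S$ always contains the places above $p$ and
$\infty$. We put
\[ H^i(V)=\varinjlim_S H^i(G_S,V),\qquad
  \Sha^2(V)=\ker\Bigl(H^2(V)\to\prod_{v\nmid\infty}H^2(k_v,V)\Bigr). \]
The functor $H^2$ is right exact, and restriction to a finite extension of $k$
is injective on it. An element $a\in k^\times$ and its Kummer class in
$H^1(\QQ_p(1))$ are denoted by the same letter. A subrepresentation
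$V'\subset V$ \textbf{carries} a class $e\in H^1(V)$ if $e$ comes from
$H^1(V')$. The standard facts we need are in Appendix~\ref{app:Galois}.

\paragraph{Homology.}
For a variety $Z$ over $k$ and a closed subvariety $Y$, we write $H_i(Z,Y)$
for the dual of $H^i(Z_{\kb},Y_{\kb};\QQ_p)$. If $Z$ is smooth of dimension at
most $d$, then $H_i(Z)$ has weights in $[-2d,-i]$.

\paragraph{Motives.}
Let $\DM(k)$ be Voevodsky's rigid triangulated category of geometric motives
with rational coefficients \cite{Voevodsky-2000}. The \textbf{effective}
motives form the thick subcategory generated by the motives $M(Z)$ of smooth
projective varieties. It is closed under tensor products. For any smooth $Z$
of dimension at most $d$, it contains $M(Z)$ and $M(Z)^\vee(d)$.

We use the covariant $p$-adic, Betti and Hodge realizations and their
comparison isomorphisms \cite{Huber-2000,Ivorra-2007}. Let $h(M)$ be the degree
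zero part of the $p$-adic realization, so that $h(M(Z)[-i])=H_i(Z)$. It is a
representation, because $M$ spreads out over a ring of $S$-integers. Its
weights are $\le0$ if $M$ is effective. Let $h_B(M)$ be the sum, over all
embeddings $k\hookrightarrow\CC$, of the degree zero parts of the Betti
realizations.

A tuple $\mathbf{a}\in(k^\times)^N$ defines a \textbf{Kummer motive}
$K_{\mathbf{a}}$ by the triangle
\[ \QQ(1)^N\to K_{\mathbf{a}}\to\QQ\xrightarrow{\mathbf{a}}\QQ(1)^N[1]. \]
If a class $e\in H^1(V)$ lifts to $H^1(V\otimes h(K_{\mathbf{a}}))$, then
$e\cup a=0$ in $H^2(V(1))$ for every entry $a$ of $\mathbf{a}$.

\subsection*{Assumptions}

\paragraph{Surjectivity of the regulator.}
For effective $M$ and $n\ge2$, the Hodge realization of $M(n)$ has negative
weights and $F^0=0$. Beilinson's regulator is therefore a map
\[ r_{M,n}\colon\Hom(\QQ,M(n)[1])\otimes\RR\to(h_B(M)\otimes\RR(n-1))^+, \]
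natural in $M$, where $+$ denotes the invariants of complex conjugation.

\begin{conjecture}
  $\mathbf{B}(k)$: the map $r_{M,n}$ is surjective for every effective motive
  $M$ over $k$ and every $n\ge2$.
\end{conjecture}

If $M$ is a shift of $M(Z)$ with $Z$ smooth and projective, then $r_{M,n}$ is
the regulator on $H^*_{\mathcal{M}}(Z,\QQ(\dim Z+n))$. In this range all
motivic classes are expected to be integral, and Beilinson's conjecture
\cite{Beilinson-1985} predicts that $r_{M,n}$ is bijective. By the five lemma,
this prediction implies $\mathbf{B}(k)$. For $M=\QQ$ bijectivity is Borel's
theorem \cite{Borel-1974,Burgos-2002}.

\paragraph{Homological dimension one.}
Let $\MM(k)$ be Nori's abelian tensor category of mixed motives with rational
coefficients \cite{Huber-MS-2017}. Its $p$-adic realization, again denoted by
$h$, is an exact tensor functor. Our second theorem uses the following
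expectation in place of $\mathbf{B}(k)$; see
\cite{Beilinson-1987,Jannsen-1994}.

\begin{conjecture}
  $\mathbf{E}(k)$: the functor $\Ext^2$ vanishes on $\MM(k)$.
\end{conjecture}

\subsection*{Main results}

Let $X$, $p$ and $S$ be as in \eqref{eqn:Jannsen}. The prime $p=2$ and primes
of bad reduction are allowed.

\begin{maintheorem}
  \label{theorem-I}
  Assume Conjecture $\mathbf{B}(k')$ for the finite extensions $k'/k$. Then
  \[ H^2(G_S,H^i(X_{\kb},\QQ_p(n)))=0\quad\text{for }n\ge2i+6. \]
\end{maintheorem}

The weak Leopoldt conjecture follows for all varieties over $k$, including
singular and non-proper ones (Corollary~\ref{cor:weak-Leopoldt}).

\begin{maintheorem}
  \label{theorem-II}
  Assume Conjecture $\mathbf{E}(k')$ for the finite extensions $k'/k$. Then
  \[ H^2(G_S,H^i(X_{\kb},\QQ_p(n)))=0\quad\text{for }n>i+1. \]
\end{maintheorem}

\subsection*{Outline of the paper}

The difficulty is that a motivic class with nonzero real regulator might have
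zero $p$-adic realization. We avoid it by using only classes whose
nonvanishing can be seen on a Tate quotient or through geometric monodromy.

In \S\ref{sec:cup-products} we study classes $e\in H^1(V)$ whose cup product
with every element of $k^\times$ is zero. Poitou--Tate duality and
Chebotarev's theorem show that such a class kills a part of $\Sha^2(V(1))$.
If that part comes from many copies of a representation $W$, while the rest of
$V$ stays fixed, then a dimension count gives $\Sha^2(W(1))=0$.

In \S\ref{sec:weight-zero} we embed the top homology of a small affine variety
in a relative homology group that is generated in weight zero. In
\S\ref{sec:reduction} we reduce both theorems to such affine varieties. These
three sections are unconditional.

Theorem~\ref{theorem-I} is proved in \S\ref{sec:theorem-I}, by lifting Borel
classes twice: the first lift produces the many copies of $W$, and the second
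produces the classes $e$. Consequences are drawn in \S\ref{sec:consequences},
and Theorem~\ref{theorem-II} is proved in \S\ref{sec:theorem-II}. The status
of the two assumptions is discussed in \S\ref{sec:known-cases}.


\section{Cup products with Kummer classes}
\label{sec:cup-products}

The use of Chebotarev's theorem to generate $H^2$ by cup products goes back to
Tate's work on $K_2$ \cite{Tate-1976}. The next proposition is a statement of
this kind for arbitrary coefficients of negative weights.

\begin{proposition}
  \label{prop:cup}
  Let $V$ be a representation of negative weights. Let
  $e_1,\ldots,e_r\in H^1(V)$ satisfy $e_i\cup a=0$ in $H^2(V(1))$ for all $i$
  and all $a\in k^\times$. Then there is a subrepresentation $V'\subset V$
  carrying $e_1,\ldots,e_r$ such that the map $\Sha^2(V'(1))\to H^2(V(1))$ is
  zero.

  \begin{proof}
    Choose $S$ so that $V$ and the $e_i$ are unramified outside $S$, and so
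    that $|\iota(\alpha)|<1$ for all Frobenius eigenvalues $\alpha$ on $V$ at
    all $v\notin S$. By Lemma~\ref{lemma:change-of-S}, the groups
    $H^2(V'(1))$ and $\Sha^2(V'(1))$ for $V'\subset V$ can be computed with
    any finite $S'\supset S$.

    Fix a geometric Frobenius $\sigma_0\in G_S$ at a place outside $S$. The
    operator $\sigma_0-1$ is invertible on $V$ and $V^*$, so every class in
    $H^1(G_S,V)$ or $H^1(G_S,V^*)$ has a cocycle vanishing at $\sigma_0$. We
    use such cocycles throughout. Let $V'$ be the span of the values of
    $e_1,\ldots,e_r$. It is a subrepresentation, since
    $g\,e_i(g')=e_i(gg')-e_i(g)$, and it carries the $e_i$.

    By the duality \eqref{eqn:Sha-duality}, it suffices to show that
    $\Sha^1_S(V^*)\to\Sha^1_S(V'^*)$ is zero. Let $c$ be a cocycle whose class
    lies in $\Sha^1_S(V^*)$, and let $e$ be one of the $e_i$. We will prove
    that
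    \begin{equation}
      \label{eqn:orthogonal}
      \langle c(g),g\,e(g')\rangle=0\quad\text{for all }g,g'\in G_S.
    \end{equation}
    Since the values of $e$ span a subrepresentation, this gives
    $\langle c(g),V'\rangle=0$, as required.

    For every finite place $v$ choose a decomposition group $G_v$ and
    $x_v\in V^*$ with $c(g)=gx_v-x_v$ on $G_v$. This is possible for $v\in S$
    by assumption. For $v\notin S$ we take $x_v=(\sigma-1)^{-1}c(\sigma)$,
    where $\sigma$ is the Frobenius of $G_v$. For each finite $S'\supset S$ we
    get a class $\widetilde{c}=(c,(x_v))\in H^1_c(G_{S'},V^*)$. The class
    $\widetilde{c}\cup e\in H^2_c(G_{S'},\QQ_p)$ pairs to zero with every
    $S'$-unit, and the $S'$-units span $H^1(G_{S'},\QQ_p(1))$. Hence
    $\widetilde{c}\cup e=0$ by \eqref{eqn:duality}. In other words, there is a
    continuous function $z_{S'}\colon G_{S'}\to\QQ_p$ with
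    \begin{align}
      \label{eqn:dz}
      z_{S'}(g)+z_{S'}(g')-z_{S'}(gg') & =\langle c(g),g\,e(g')\rangle, \\
      \notag
      z_{S'}(g)                        & =\langle x_v,e(g)\rangle
      \quad\text{for }g\in G_v,\ v\in S'\text{ finite}.
    \end{align}

    Put $z=z_S$. The difference $z_{S'}-z$ is a continuous homomorphism
    $G_{S'}\to\QQ_p$ that vanishes on $G_v$ for the finite places $v\in S$.
    It is unramified at the other finite places, as they do not divide $p$.
    So it is zero, by finiteness of the narrow class group. The choices of
    $S'$ and of $G_v$ for $v\notin S$ were arbitrary. It follows that
    \begin{equation}
      \label{eqn:z-formula}
      z(\sigma)=\langle(\sigma-1)^{-1}c(\sigma),e(\sigma)\rangle
    \end{equation}
    for every Frobenius element $\sigma\in G_S$ at a place outside $S$. By
    Chebotarev's theorem and continuity, \eqref{eqn:z-formula} holds for every
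    $\sigma\in G_S$ such that $\sigma-1$ is invertible on $V$.

    In particular $z(\sigma_0)=0$, and then \eqref{eqn:dz} gives
    $z(\sigma_0^mg)=z(g)$ for all $g\in G_S$ and $m\ge0$. We also have
    $c(\sigma_0^mg)=\sigma_0^mc(g)$ and $e(\sigma_0^mg)=\sigma_0^me(g)$. On
    $V\otimes_\iota\CC$ the operators $\sigma_0^m$ tend to zero in the complex
    topology. Thus \eqref{eqn:z-formula} applies to $\sigma=\sigma_0^mg$ for
    $m\gg0$. The adjoint of $(\sigma-1)^{-1}$ on $V^*$ is
    $\sigma(1-\sigma)^{-1}$ on $V$, so we obtain
    \[ z(g)=\bigl\langle c(g),\
      g\,(1-\sigma_0^mg)^{-1}\sigma_0^m\,e(g)\bigr\rangle. \]
    Apply $\iota$ and let $m\to\infty$. The right-hand side tends to zero.
    Hence $z=0$, and \eqref{eqn:dz} becomes \eqref{eqn:orthogonal}.
  \end{proof}
\end{proposition}

Here is the criterion that will be applied in both theorems.

\begin{proposition}
  \label{prop:criterion}
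  Let $W$ be a representation. Suppose that for every $N\ge1$ there are a
  representation $V_N\supset W^N$ of negative weights and classes
  $e_1,\ldots,e_r\in H^1(V_N)$ such that
  \begin{enumerate}
    \item[$1)$] the semisimplification of $V_N/W^N$ does not depend on $N$;
    \item[$2)$] $e_i\cup a=0$ for all $i$ and all $a\in k^\times$;
    \item[$3)$] every subrepresentation carrying $e_1,\ldots,e_r$ contains
          $W^N$.
  \end{enumerate}
  Then $\Sha^2(W(1))=0$.

  \begin{proof}
    By 2), 3) and Proposition~\ref{prop:cup}, the space $\Sha^2(W(1))^N$ maps
    to zero in $H^2(V_N(1))$. It therefore lies in the image of
    $H^1((V_N/W^N)(1))$. Writing $T$ for the semisimplification in 1), we get
    \[ N\cdot\dim\Sha^2(W(1))\le\dim H^1(T(1)). \]
    The right-hand side is finite by Lemma~\ref{lemma:change-of-S}, since $T$
    has negative weights, and it does not depend on $N$.
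  \end{proof}
\end{proposition}


\section{Homology generated in weight zero}
\label{sec:weight-zero}

\begin{definition}
  A representation of weights $\le0$ is \textbf{generated in weight zero} if
  it has no nonzero quotient of negative weights. A lisse $\QQ_p$-sheaf has
  \textbf{Artin socle} if all its irreducible lisse subsheaves have finite
  monodromy. We use the same term for Galois modules.
\end{definition}

By Frobenius reciprocity, the first property is preserved by finite extensions
of $k$. The second is preserved by restriction from a smooth connected variety
to a dense open subset.

We construct pairs with homology in a single degree, as in the basic lemma of
Beilinson and Nori \cite{Nori-2002}, using Artin's elementary fibrations. The
additional control of the socle comes from moving the divisor along loops,
an idea close to Schnell's tube mapping \cite{Schnell-2011}.

\begin{lemma}
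  \label{lemma:curve}
  Let $F$ be a finitely generated field of characteristic zero,
  $C\subset\Aff^1_F$ a dense open subset, and $\cF$ a lisse $\QQ_p$-sheaf on
  $C$ with Artin socle. Then there are distinct points $t_1,t_2\in C(F)$ such
  that the $G_F$-module $H^1(C_{\overline{F}},\{t_1,t_2\};\cF)$ has Artin
  socle.

  \begin{proof}
    Let $Q$ be the complement of the diagonal in $C\times C$, and let
    $\cF_1,\cF_2$ be the two pullbacks of $\cF$ to $Q$. The groups in question
    are the stalks of a lisse sheaf $\cT$ on $Q$, with an exact sequence
    \[ 0\to H^0(C_{\overline{F}},\cF)\to\cF_1\oplus\cF_2\to\cT\to
      H^1(C_{\overline{F}},\cF)\to0. \]
    Each of $\cF_1$ and $\cF_2$ injects into $\cT$. We claim that every
    nonzero lisse subsheaf of $\cT$ meets $\cF_1$ or $\cF_2$.

    Embed $\overline{F}$ in $\CC$. An element $s$ of the stalk at $(t_1,t_2)$
    is the isomorphism class of a triple $(\tau,x_1,x_2)$, where $\tau$ is an
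    $\cF$-torsor on $C(\CC)$ and $x_j$ is a point of its fiber at $t_j$. The
    map $\pi_1(Q(\CC))\to\pi_1(C(\CC))^2$ is surjective, and a pair of loops
    $(\gamma_1,\gamma_2)$ acts by transporting $x_j$ along $\gamma_j$.
    Therefore
    \[ (\gamma,1)s-s=\gamma x_1-x_1\in\cF_1. \]
    If these elements vanish for all $\gamma$, then $x_1$ extends to a section
    of $\tau$, and so $s\in\cF_2$. This proves the claim.

    An irreducible subsheaf of $\cT$ is thus contained in $\cF_1$ or $\cF_2$.
    Since both maps $\pi_1(Q)\to\pi_1(C)$ are surjective, it is the pullback
    of an irreducible subsheaf of $\cF$. So $\cT$ has Artin socle.

    The monodromy group of $\cT$ is a compact $p$-adic Lie group, and its
    Frattini subgroup is open. By Hilbert's irreducibility theorem, as in
    Serre \cite[\S10.6]{Serre-MW}, there is a point of $Q(F)$ at which $G_F$
    surjects onto the whole monodromy group. The stalk at such a point has
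    Artin socle.
  \end{proof}
\end{lemma}

\begin{lemma}
  \label{lemma:tower}
  Let $B\subset\Aff^d_k$ be a dense open subset and $\cF$ a lisse
  $\QQ_p$-sheaf on $B$ with Artin socle. There are a dense affine open
  $B'\subset B$ and a simple normal crossings divisor $Y\subset B'$ such that
  $H^i(B'_{\kb},Y_{\kb};\cF)$ is zero for $i\ne d$ and has Artin socle for
  $i=d$.

  \begin{proof}
    We use induction on $d$; for $d=0$ take $Y=\emptyset$. Let
    $\pi\colon B\to\Aff^{d-1}_k$ be a coordinate projection. Apply
    Lemma~\ref{lemma:curve} to its generic fiber. Over some dense open
    $D\subset\Aff^{d-1}_k$, the scheme $B$ is the complement of a finite
    \'{e}tale divisor in $\mathbb{P}^1_D$, and $t_1,t_2$ extend to disjoint
    sections. Let $\Sigma$ be their union, and let $\cF'$ be the extension by
    zero of $\cF$ from $\pi^{-1}(D)\setminus\Sigma$ to $\pi^{-1}(D)$.

    Over $D(\CC)$ the map $\pi$ is a locally trivial fibration of pairs. Hence
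    the sheaves $R^i\pi_*\cF'$ are lisse and commute with base change. They
    vanish for $i\ne1$, because the fibers are connected affine curves that
    meet $\Sigma$. The sheaf $\cG=R^1\pi_*\cF'$ has Artin socle, since its
    generic stalk does.

    The induction hypothesis for $(D,\cG)$ gives a pair $(D',Y')$. Put
    $B'=\pi^{-1}(D')$ and $Y=(\Sigma\cap B')\cup\pi^{-1}(Y')$. Then $B'$ is
    affine, $Y$ has simple normal crossings, and
    $H^i(B'_{\kb},Y_{\kb};\cF)=H^{i-1}(D'_{\kb},Y'_{\kb};\cG)$.
  \end{proof}
\end{lemma}

For a simple normal crossings divisor $Y\subset U$, let $Y^{(a)}$ be the
disjoint union of the $a$-fold intersections of its components, with
$Y^{(0)}=U$. The relative motive $M(U,Y)$ is given by the complex
$[Y^{(d)}\to\cdots\to Y^{(0)}]$, where $d=\dim U$.

\begin{proposition}
  \label{prop:good-pair}
  Let $X$ be a smooth connected variety of dimension $d$ over $k$. There are a
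  dense affine open $U\subset X$ and a simple normal crossings divisor
  $Y\subset U$ with the following properties.
  \begin{enumerate}
    \item[$1)$] $H_i(U,Y)=0$ for $i\ne d$, and $H_d(U)\to H_d(U,Y)$ is
          injective.
    \item[$2)$] $H_d(U,Y)$ has weights in $[-2d,0]$ and is generated in weight
          zero.
    \item[$3)$] After a finite extension of $k$, there is a surjection
          $\partial\colon H_d(U,Y)\to\QQ_p^r$ whose kernel has negative weights.
          It is induced by a morphism of motives, both in $\DM(k)$ and in
          $\MM(k)$.
  \end{enumerate}
  In particular, no proper subrepresentation of $H_d(U,Y)$ maps onto
  $\QQ_p^r$.

  \begin{proof}
    A dense open subset of $X$ has a finite \'{e}tale map $t$ to an open
    subset $B\subset\Aff^d_k$. Apply Lemma~\ref{lemma:tower} to $t_*\QQ_p$,
    and let $(U,Y)$ be the inverse image of the resulting pair. Its homology
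    is concentrated in degree $d$. Since $Y$ is affine of dimension less than
    $d$, we have $H_d(Y)=0$. This gives 1).

    Consider the spectral sequence
    $E^1_{a,b}=H_b(Y^{(a)})\Rightarrow H_{a+b}(U,Y)$. It shows that the
    weights lie in $[-2d,0]$, and that the kernel of the iterated boundary map
    $H_d(U,Y)\to H_0(Y^{(d)})$ has negative weights. By
    Lemma~\ref{lemma:tower}, every irreducible quotient of $H_d(U,Y)$ has
    finite image, and so has weight zero. This gives 2).

    Enlarge $k$ so that $Y^{(d)}$ consists of $s$ rational points. By
    comparison with singular homology, the image of the boundary map is
    spanned by a subspace of $\QQ^s$. Composing with a linear map
    $\QQ^s\to\QQ^r$ that is bijective on this subspace gives 3).

    Finally, if a subrepresentation maps onto $\QQ_p^r$, the quotient by it
    has negative weights, and is zero by 2).
  \end{proof}
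\end{proposition}


\section{Reduction to small affine varieties}
\label{sec:reduction}

Let $\nu$ be a nondecreasing function with integer values $\ge2$. We will take
$\nu(i)=i+6$ for Theorem~\ref{theorem-I} and $\nu(i)=2$ for
Theorem~\ref{theorem-II}.

\begin{proposition}
  \label{prop:reduction}
  Suppose that every smooth connected variety over $k$, of any dimension $d$,
  has a dense affine open $U$ with $\Sha^2(H_d(U)(j))=0$ for all $j\ge\nu(d)$.
  Then \eqref{eqn:Jannsen} holds for all smooth projective $X$ over $k$ and
  all $n\ge i+\nu(i)$.

  \begin{proof}
    By Poincar\'{e} duality and the hard Lefschetz theorem,
    $H^i(X_{\kb},\QQ_p(n))\cong H_i(X)(n-i)$. By the Weil conjectures and
    Lemma~\ref{lemma:change-of-S}, it is enough to show that
    $H^2(H_i(X)(j))=0$ for $j\ge\nu(i)$. We may assume $X$ connected, and we
    use induction on $d=\dim X$.

    For $i<d$, the group $H_i(X)$ is a quotient of $H_i(X')$ for a smooth
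    hyperplane section $X'$, and $H^2$ is right exact. For $i>d$ we have
    $H_i(X)\cong H_{2d-i}(X)(i-d)$, and the previous case applies.

    Let $i=d$, and let $D$ be a resolution of the divisor $X\setminus U$. By
    \cite[Corollaire~8.2.8]{Deligne-1974} there is an exact sequence
    \[ H_d(U)\to H_d(X)\to H_{d-2}(D)(1). \]
    The image of the second map is a direct summand of its target, since the
    category of motives for absolute Hodge cycles over $k$ is semisimple
    \cite[Proposition~6.5]{Deligne-Milne-1982}. The induction hypothesis
    applies to that target. For the first term we have
    $H^2(H_d(U)(j))=\Sha^2(H_d(U)(j))=0$ by Lemma~\ref{lemma:local}. Right
    exactness of $H^2$ finishes the proof.
  \end{proof}
\end{proposition}


\section{Proof of Theorem~I}
\label{sec:theorem-I}

Conjecture $\mathbf{B}(k)$ enters only through the following lemma. Recall
that $\Hom(\QQ,\QQ(n)[1])=K_{2n-1}(k)_\QQ$ for $n\ge2$.

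\begin{lemma}
  \label{lemma:lifting}
  Assume $\mathbf{B}(k)$. Let $M\to\QQ^r$ be a morphism in $\DM(k)$ that is
  surjective on $h$, and let $j\ge0$ be such that $M(j)$ is effective. Then
  \[ \Hom(\QQ,M(n)[1])\to K_{2n-1}(k)_\QQ^r \]
  is surjective for $n\ge j+2$.

  \begin{proof}
    By comparison, the morphism is surjective on $h_B$. The regulator
    $r_{M(j),n-j}$ is surjective by assumption, and $r_{\QQ(j)^r,n-j}$ is
    bijective by Borel's theorem. So the map is surjective after tensoring
    with $\RR$.
  \end{proof}
\end{lemma}

We need some notation for extensions. A morphism $y\colon M\to M'[1]$ with
$h(y)=0$ and $h(y[-1])=0$ defines an extension of $h(M)$ by $h(M')$, by
applying $h$ to its fiber. If $g\in G_k$ acts trivially on $h(M)$ and $h(M')$,
then $g-1$ induces a linear map
\[ y(g)\colon h(M)\to h(M'). \]
This construction is functorial in $M$ and $M'$. A nonzero
$b\in K_{2n-1}(k)_\QQ$ with $n\ge2$ defines a \emph{nonsplit} extension of
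$\QQ_p$ by $\QQ_p(n)$. This is a theorem of Soul\'{e} \cite{Soule-1981}; see
\cite{Rognes-Weibel-2000} for $p=2$.

Now let $(U,Y)$ be a pair of dimension $d$ as in
Proposition~\ref{prop:good-pair}. Put
\[ P=M(U)[-d],\qquad E=M(U,Y)[-d],\qquad W=h(P)=H_d(U), \]
and let $f\colon P\to E$ be the natural morphism. We view $W$ as a
subrepresentation of $h(E)$. Fix $n\ge d+2$. By
Proposition~\ref{prop:reduction}, we have to prove that
\begin{equation}
  \label{eqn:goal}
  \Sha^2(W(n+4))=0.
\end{equation}
For this we may enlarge $k$. So we assume that $\partial\colon E\to\QQ^r$ is
defined, and that $k$ has a complex place. Then there are nonzero elements
$b\in K_{2n-1}(k)_\QQ$ and $b'\in K_3(k)_\QQ$.

Given $N\ge1$, choose distinct primes $\ell_1,\ldots,\ell_N$, different from
$p$, above which $h(E)$ is unramified. Let $K$ be the Kummer motive of
$(\ell_1,\ldots,\ell_N)$. An inertia group above $\ell_i$ contains an element
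$\delta_i$ with the following property:
\begin{equation}
  \label{eqn:inertia}
  \begin{minipage}{0.84\textwidth}
    $\delta_i$ acts trivially on $h(E)$ and on $\QQ_p(1)$, and $\delta_i-1$
    maps $h(K)$ onto the $i$-th summand of $\QQ_p(1)^N$.
  \end{minipage}
\end{equation}

\subsection*{The first lift}

\begin{lemma}
  \label{lemma:first-lift}
  There are morphisms $\beta\colon\QQ\to K(n)[1]$ and
  $x\colon E\to P\otimes K(n)[1]$ such that $\beta$ lifts $b$ and
  \[ (f\otimes\mathrm{id})\circ x\circ f=f\otimes\beta\colon\
    P\to E\otimes K(n)[1]. \]

  \begin{proof}
    View $f$ as a morphism $\QQ\to P^\vee\otimes E$, and choose a triangle
    \[ M_0\to\QQ\oplus(E^\vee\otimes P)
      \xrightarrow{(f,\,-f^\vee\otimes f)}P^\vee\otimes E\to M_0[1]. \]
    The motives $P^\vee(d)$ and $E^\vee(d)$ are effective, and hence so is
    $M_0(d)$. The realization of $E$ is concentrated in degree zero. By the
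    K\"{u}nneth formula, the middle arrow therefore induces on $h$ the map
    \begin{align*}
      \QQ_p\oplus\Hom(h(E),W) & \to\Hom(W,h(E)),                                \\
      (\lambda,\rho)          & \mapsto\lambda\,h(f)-h(f)\circ\rho\circ h(f).
    \end{align*}
    Its kernel contains $(1,\rho)$ for any linear retraction $\rho$ of the
    injection $h(f)$. Thus $M_0\to\QQ$ is surjective on $h$, and so is
    $M_0\otimes K\to\QQ$. By Lemma~\ref{lemma:lifting}, the class $b$ lifts to
    a morphism $\QQ\to M_0\otimes K(n)[1]$. Its components in $K(n)[1]$ and
    $E^\vee\otimes P\otimes K(n)[1]$ are the required $\beta$ and $x$.
  \end{proof}
\end{lemma}

Define an effective motive $C$ by the triangle
\[ P\otimes K(n)\to C\to E\xrightarrow{x}P\otimes K(n)[1]. \]
The representations $h(E)$ and $W$ have weights $\ge-2d>-2n$, and
$h(E[-1])=h(P[-1])=0$. So $x$, $x\circ f$, $\mathrm{id}_P\otimes\beta$ and
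$f\otimes\beta$ all define extensions as above. In particular, there is an
exact sequence
\begin{equation}
  \label{eqn:hC}
  0\to W\otimes h(K)(n)\to h(C)\to h(E)\to0.
\end{equation}
Its first term contains $W(n+1)^N$, with quotient $W(n)$.

\begin{lemma}
  \label{lemma:reached}
  Every subrepresentation $V'\subset h(C)$ that maps onto $h(E)$ contains
  $W(n+1)^N$.

  \begin{proof}
    Let $\Gamma$ be the kernel of the action of $G_k$ on $h(E)\oplus h(K)$.
    It is contained in the kernel $G_\infty$ of the cyclotomic character. We
    first show that $b(\gamma)\ne0$ for some $\gamma\in\Gamma$. Since
    $H^1(G_k/G_\infty,\QQ_p(n))=0$, the class $b$ restricts to a nonzero
    $G_k$-equivariant homomorphism $G_\infty\to\QQ_p(n)$. If it vanished on
    $\Gamma$, then $\QQ_p(n)$ would be a quotient of the Lie algebra of
    $G_\infty/\Gamma$. But this Lie algebra is a subrepresentation of
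    $\End(h(E))\oplus\End(h(K))$, whose weights are at least
    $-2\max(d,1)>-2n$.

    Fix such a $\gamma$. By Lemma~\ref{lemma:first-lift} and the injectivity
    of $h(f)$, we have $x(\gamma)(w)=w\otimes\beta(\gamma)$ for $w\in W$.
    Applying $\gamma-1$ to a lift of $w$ in $V'$, we see that
    $w\otimes\beta(\gamma)\in V'$. The image of $\beta(\gamma)\in h(K)(n)$ in
    $\QQ_p(n)$ is $b(\gamma)\ne0$. By \eqref{eqn:inertia}, the elements
    \[ (\delta_i-1)(w\otimes\beta(\gamma))
      =w\otimes(\delta_i-1)\beta(\gamma)\in V',\qquad w\in W, \]
    fill out the $i$-th summand of $W(n+1)^N$.
  \end{proof}
\end{lemma}

\subsection*{The second lift}

Put $V_N=h(C)(2)$. The composite $C\to E\to\QQ^r$ gives a surjection
$V_N\to\QQ_p(2)^r$. Let $b'_i\in K_3(k)_\QQ^r$ have $b'$ as its $i$-th
coordinate and zero elsewhere. We use the same symbol for its class in
$H^1(\QQ_p(2)^r)$.

\begin{lemma}
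  \label{lemma:second-lift}
  For each $i$ there is a class $e_i\in H^1(V_N)$ that lifts $b'_i$ and
  satisfies $e_i\cup a=0$ for all $a\in k^\times$.

  \begin{proof}
    Let $\mathbf{a}$ be a finite tuple in $k^\times$. Let $A_{\mathbf{a}}$ be
    the set of lifts $e\in H^1(V_N)$ of $b'_i$ with $e\cup a=0$ for all
    entries $a$ of $\mathbf{a}$. Apply Lemma~\ref{lemma:lifting}, with $j=0$,
    to $C\otimes K_{\mathbf{a}}\to\QQ^r$. It lifts $b'_i$ to a morphism
    $\QQ\to C\otimes K_{\mathbf{a}}(2)[1]$. This morphism is zero on $h$ for
    reasons of weight, so it defines a class in
    $H^1(V_N\otimes h(K_{\mathbf{a}}))$. The image of that class in $H^1(V_N)$
    lies in $A_{\mathbf{a}}$.

    Thus the $A_{\mathbf{a}}$ are nonempty affine subspaces of $H^1(V_N)$, and
    their family is closed under finite intersections. The space $H^1(V_N)$ is
    finite-dimensional by Lemma~\ref{lemma:change-of-S}. Hence an
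    $A_{\mathbf{a}}$ of minimal dimension is contained in all the others.
  \end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem-I}]
  We apply Proposition~\ref{prop:criterion} to $W(n+3)^N\subset V_N$ and the
  classes $e_i$. The weights of $V_N$ are negative. By \eqref{eqn:hC}, the
  quotient $V_N/W(n+3)^N$ is an extension of $h(E)(2)$ by $W(n+2)$, which
  gives condition 1). Condition 2) is Lemma~\ref{lemma:second-lift}.

  Let $V'\subset V_N$ carry all the $e_i$. Its image in $\QQ_p(2)^r$ carries
  all the $b'_i$. Since $b'$ is nonzero in $H^1(\QQ_p(2))$, this image is the
  whole space. By Proposition~\ref{prop:good-pair}, $V'$ maps onto $h(E)(2)$.
  By Lemma~\ref{lemma:reached}, it contains $W(n+3)^N$. This is condition 3),
  and \eqref{eqn:goal} follows.
\end{proof}


\section{Some consequences of Theorem~I}
\label{sec:consequences}

In this section we keep the assumption of Theorem~\ref{theorem-I}. The
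deductions are standard; compare \cite{Jannsen-1989} and
\cite[\S1.3]{Perrin-Riou-1995}.

\begin{corollary}[Weak Leopoldt conjecture]
  \label{cor:weak-Leopoldt}
  Let $Z$ be a separated scheme of finite type over $k$, and let $V$ be
  $H^i(Z_{\kb},\QQ_p)$ or $H^i_c(Z_{\kb},\QQ_p)$. Let $T\subset V$ be a stable
  lattice, and suppose that $V$ is unramified outside $S$. Then
  \[ H^2(\Gal(k_S/k(\mu_{p^\infty})),V/T)=0. \]

  \begin{proof}
    Replace $k$ by $k(\mu_{2p})$. Then $G_S$ has $p$-cohomological dimension
    at most $2$, and $\Delta=\Gal(k(\mu_{p^\infty})/k)\cong\ZZ_p$. By the
    weight spectral sequences of \cite{Deligne-1974}, the graded pieces of $V$
    are cohomology groups of complexes of pure motives. By
    \cite[Proposition~6.5]{Deligne-Milne-1982}, they are direct summands of
    sums of Tate twists of cohomology groups of smooth projective varieties.
    So Theorem~\ref{theorem-I} and Lemma~\ref{lemma:change-of-S} give
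    $H^2(G_S,V(n))=0$ for $n\gg0$. Hence $H^2(G_S,V/T(n))=0$.

    Let $A$ be the group in the statement. Since $\Delta$ has cohomological
    dimension one, $H^2(G_S,V/T(n))$ surjects onto $A(n)^\Delta$. A discrete
    $p$-primary module over a pro-$p$ group is zero if its invariants are
    zero. So $A=0$.
  \end{proof}
\end{corollary}

\begin{corollary}
  Let $X$ and $S$ be as in \eqref{eqn:Jannsen}.
  \begin{enumerate}
    \item[$1)$] For $n\ge2i+6$ one has
          \[ \dim_{\QQ_p}H^1(G_S,H^i(X_{\kb},\QQ_p(n)))=
            \dim_\RR H^i(X(\CC),\RR(n-1))^+, \]
          where $X(\CC)$ is taken over all embeddings of $k$. In particular,
          this dimension does not depend on $p$.
    \item[$2)$] For $m\le-i-5$ the Bloch--Kato Selmer group
          $H^1_f(k,H^i(X_{\kb},\QQ_p(m)))$ is zero.
  \end{enumerate}

  \begin{proof}
    Part 1) follows from Tate's Euler characteristic formula, since $H^0$ and
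    $H^2$ vanish. For 2), put $V=H^i(X_{\kb},\QQ_p(m))$. The local invariants
    of $V$ at finite places vanish by Lemma~\ref{lemma:local} and local
    duality, and $D_{\mathrm{dR}}(V)=\mathrm{Fil}^0$ at the places above $p$.
    The dimension formulas of \cite{Bloch-Kato-1990} give $H^1_f(k_v,V)=0$ for
    all finite $v$. Thus $H^1_f(k,V)=\Sha^1_S(V)$. This is dual to
    $\Sha^2_S(V^*(1))$, which is zero since
    $V^*(1)\cong H^i(X_{\kb},\QQ_p(i+1-m))$.
  \end{proof}
\end{corollary}


\section{Proof of Theorem~II}
\label{sec:theorem-II}

In this section all motives are objects of $\MM(k)$. The Kummer motives belong
to this category: they are built from the motives of the pairs
$(\mathbb{G}_m,\{1,a\})$. No Borel classes are needed now, and this is why no
twist is lost.

\begin{definition}
  A motive $W$ is \textbf{accessible} if it embeds in a motive $E$ such that
  $h(E)$ is generated in weight zero and there is an epimorphism $E\to\QQ^r$
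  whose kernel has a realization of negative weights.
\end{definition}

\begin{proposition}
  \label{prop:accessible}
  Assume $\mathbf{E}(k)$. If $W$ is accessible, then $W(1)$ is accessible and
  $\Sha^2(h(W)(2))=0$.

  \begin{proof}
    Let $W\subset E\to\QQ^r$ be as in the definition. Given $N\ge1$, choose a
    Kummer motive $K$ and elements $\delta_i$ satisfying \eqref{eqn:inertia}.
    The motive $W\otimes K$ is an extension of $W$ by $W(1)^N$. Since
    $\Ext^2(E/W,W(1)^N)=0$, it is the pullback of an extension
    \[ 0\to W(1)^N\to C\to E\to0. \]

    Let $V'\subset h(C)$ be a subrepresentation mapping onto $h(E)$. Every
    $w\in h(W)$ has a lift in $V'$, and this lift lies in $h(W)\otimes h(K)$.
    Applying $\delta_i-1$ to these lifts shows that $V'$ contains the $i$-th
    summand of $h(W)(1)^N$. So $V'=h(C)$. If $h(C)/V'$ has negative weights,
    then $V'$ does map onto $h(E)$. Hence $h(C)$ is generated in weight zero.
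    The kernel $C^-$ of $C\to\QQ^r$ has a realization of negative weights.
    Therefore $W(1)\subset C$ is accessible.

    The extension $0\to C^-\to C\to\QQ^r\to0$ gives $r$ elements of
    $\Ext^1(\QQ,C^-)$. Let $e_1,\ldots,e_r\in H^1(V_N)$ be their realizations,
    where $V_N=h(C^-)$. We check the conditions of
    Proposition~\ref{prop:criterion} for $h(W)(1)^N\subset V_N$. The quotient
    is the kernel of $h(E)\to\QQ_p^r$, which gives 1). For $a\in k^\times$,
    the map $\Ext^1(\QQ,C^-\otimes K_a)\to\Ext^1(\QQ,C^-)$ is surjective
    because $\Ext^2(\QQ,C^-(1))=0$. This gives 2). If $V'\subset V_N$ carries
    all the $e_i$, then $h(C)/V'\cong V_N/V'\oplus\QQ_p^r$. Since $h(C)$ is
    generated in weight zero, $V'=V_N$. This gives 3).
  \end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem-II}]
  Let $U$ be as in Proposition~\ref{prop:good-pair}. After a finite extension
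  of $k$, the Nori motive of $H_d(U)$ is accessible. Repeated use of
  Proposition~\ref{prop:accessible} gives $\Sha^2(H_d(U)(j))=0$ for all
  $j\ge2$, over that extension and hence over $k$. Now apply
  Proposition~\ref{prop:reduction} with $\nu=2$.
\end{proof}


\section{Known cases of the assumptions}
\label{sec:known-cases}

For the category of mixed Tate motives over $k$, the vanishing of $\Ext^2$
follows from Borel's theorem \cite{Deligne-Goncharov-2005}. The proof of
Proposition~\ref{prop:accessible} works inside that category. Starting from
$W=E=\QQ$, it recovers Soul\'{e}'s theorem $H^2(G_S,\QQ_p(n))=0$ for $n\ge2$,
without the surjectivity of \'{e}tale Chern classes used in
\cite{Soule-1979}.

Beyond Tate motives, surjectivity is the half of Beilinson's conjecture that
has been established in examples, starting with modular curves
\cite{Beilinson-1985}. However, for a given $X$ our proof applies
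$\mathbf{B}(k)$ to the auxiliary motives $M_0(d)\otimes K$ and
$C\otimes K_{\mathbf{a}}$, and these examples do not cover them. So we obtain
no new unconditional case of \eqref{eqn:Jannsen}. To make
Theorem~\ref{theorem-I} unconditional, it would suffice to prove
Lemma~\ref{lemma:lifting}, whose conclusion involves no regulator.


\appendix
\section{Some Galois cohomology}
\label{app:Galois}

The groups $H^i(G_S,V)$ are finite-dimensional and vanish for $i\ge3$. For
each finite place $v\in S$ choose a decomposition group $G_v$. A cochain with
compact support of degree $i$ is a pair $(x,(y_v))$, where $x$ is a continuous
$i$-cochain on $G_S$ and $y_v$ is a continuous $(i-1)$-cochain on $G_v$. The
differential and the cup product with a cocycle $e$ on $G_S$ are
\[ d(x,(y_v))=(dx,(x|_{G_v}-dy_v)),\qquad
  (x,(y_v))\cup e=(x\cup e,(y_v\cup e|_{G_v})). \]
We write $H^i_c(G_S,V)$ for the resulting cohomology. Poitou--Tate duality
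\cite[Chapter~5]{Nekovar-2006} says that the cup product
\begin{equation}
  \label{eqn:duality}
  H^i_c(G_S,V^*)\times H^{3-i}(G_S,V(1))\to H^3_c(G_S,\QQ_p(1))\cong\QQ_p
\end{equation}
is a perfect pairing. Real places do not contribute, since their Tate
cohomology with $\QQ_p$-coefficients is zero. Let $\Sha^i_S(V)$ be the
subgroup of $H^i(G_S,V)$ of classes that vanish at all finite $v\in S$. Then
\eqref{eqn:duality} and local duality give a functorial isomorphism
\begin{equation}
  \label{eqn:Sha-duality}
  \Sha^2_S(V(1))\cong\Sha^1_S(V^*)^*.
\end{equation}

\begin{lemma}
  \label{lemma:change-of-S}
  Let $V$ be unramified outside $S$. Suppose that for $v\notin S$ the
  Frobenius at $v$ does not have the eigenvalue $1$ on $V$. Then
  $H^i(G_S,V(1))=H^i(V(1))$ for all $i$, and $\Sha^2_S(V(1))=\Sha^2(V(1))$. In
  particular, these groups are finite-dimensional if $V$ has negative weights.

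  \begin{proof}
    When a place $v$ is added to $S$, the relative terms of the Gysin sequence
    are $H^0(k(v),V)$ and $H^1(k(v),V)$, and both vanish. The restriction of a
    class of $H^2(G_S,V(1))$ to $v\notin S$ comes from
    $H^2(\widehat{\ZZ},V(1))=0$.
  \end{proof}
\end{lemma}

\begin{lemma}
  \label{lemma:local}
  Let $Z$ be a smooth variety over $k$ and $j\ge2$. Then
  $H^2(k_v,H_i(Z)(j))=0$ for every finite place $v$.

  \begin{proof}
    By local duality, we must show that $\QQ_p(j-1)$ does not embed in the
    $G_v$-module $H^i(Z_{\kb},\QQ_p)$. This module has a filtration whose
    graded pieces are subquotients of groups $H^a(X'_{\kb},\QQ_p(-m))$, with
    $X'$ smooth projective and $m\ge0$. For $v\nmid p$, the eigenvalues of a
    lift of the geometric Frobenius on such a group are algebraic integers
    \cite{Deligne-Esnault-2006}, whereas the eigenvalue on $\QQ_p(j-1)$ is
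    $(Nv)^{1-j}$. For $v\mid p$, the Hodge--Tate decomposition of such a group
    involves only $\CC_p(m')$ with $m'\le0$ \cite{Faltings-1988}.
  \end{proof}
\end{lemma}


\begin{thebibliography}{99}
  \small

  \bibitem{Beilinson-1985}
  A.~A. Beilinson, \emph{Higher regulators and values of $L$-functions},
  J. Soviet Math. \textbf{30} (1985), 2036--2070.

  \bibitem{Beilinson-1987}
  A.~A. Beilinson, \emph{Height pairing between algebraic cycles},
  in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289,
  Springer, 1987.

  \bibitem{Bloch-Kato-1990}
  S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives},
  in: The Grothendieck Festschrift I, Birkh\"{a}user, 1990, 333--400.

  \bibitem{Borel-1974}
  A.~Borel, \emph{Stable real cohomology of arithmetic groups},
  Ann. Sci. \'{E}cole Norm. Sup. \textbf{7} (1974), 235--272.

  \bibitem{Burgos-2002}
  J.~I. Burgos Gil, \emph{The regulators of Beilinson and Borel},
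  CRM Monograph Series 15, Amer. Math. Soc., 2002.

  \bibitem{Deligne-1974}
  P.~Deligne, \emph{Th\'{e}orie de Hodge III},
  Publ. Math. IH\'{E}S \textbf{44} (1974), 5--77.

  \bibitem{Deligne-Esnault-2006}
  P.~Deligne and H.~Esnault, appendix to H.~Esnault, \emph{Deligne's
    integrality theorem in unequal characteristic and rational points over
    finite fields}, Ann. of Math. \textbf{164} (2006), 715--730.

  \bibitem{Deligne-Goncharov-2005}
  P.~Deligne and A.~B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate
    mixte}, Ann. Sci. \'{E}cole Norm. Sup. \textbf{38} (2005), 1--56.

  \bibitem{Deligne-Milne-1982}
  P.~Deligne and J.~S. Milne, \emph{Tannakian categories}, in: Hodge cycles,
  motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982.

  \bibitem{Faltings-1988}
  G.~Faltings, \emph{$p$-adic Hodge theory},
  J. Amer. Math. Soc. \textbf{1} (1988), 255--299.

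  \bibitem{Greenberg-1989}
  R.~Greenberg, \emph{Iwasawa theory for $p$-adic representations},
  Adv. Stud. Pure Math. \textbf{17} (1989), 97--137.

  \bibitem{Higher-rank-2026}
  \emph{Higher-rank Euler system arguments without big-image hypotheses},
  preprint, arXiv:2612.43967.

  \bibitem{Huber-2000}
  A.~Huber, \emph{Realization of Voevodsky's motives},
  J. Algebraic Geom. \textbf{9} (2000), 755--799; corrigendum,
  \textbf{13} (2004), 195--207.

  \bibitem{Huber-MS-2017}
  A.~Huber and S.~M\"{u}ller-Stach, \emph{Periods and Nori motives},
  Springer, 2017.

  \bibitem{Ivorra-2007}
  F.~Ivorra, \emph{R\'{e}alisation $\ell$-adique des motifs triangul\'{e}s
    g\'{e}om\'{e}triques I}, Doc. Math. \textbf{12} (2007), 607--671.

  \bibitem{Iwasawa-1973}
  K.~Iwasawa, \emph{On $\ZZ_l$-extensions of algebraic number fields},
  Ann. of Math. \textbf{98} (1973), 246--326.

  \bibitem{Jannsen-1989}
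  U.~Jannsen, \emph{On the $\ell$-adic cohomology of varieties over number
    fields and its Galois cohomology}, in: Galois groups over $\QQ$,
  MSRI Publ. 16, Springer, 1989, 315--360.

  \bibitem{Jannsen-1994}
  U.~Jannsen, \emph{Motivic sheaves and filtrations on Chow groups},
  in: Motives, Proc. Sympos. Pure Math. 55, Part 1, 1994, 245--302.

  \bibitem{Kato-2004}
  K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular
    forms}, Ast\'{e}risque \textbf{295} (2004), 117--290.

  \bibitem{Nekovar-2006}
  J.~Nekov\'{a}\v{r}, \emph{Selmer complexes}, Ast\'{e}risque \textbf{310}
  (2006).

  \bibitem{Newton-Thorne-2023}
  J.~Newton and J.~A. Thorne, \emph{Adjoint Selmer groups of automorphic Galois
    representations of unitary type}, J. Eur. Math. Soc. \textbf{25} (2023),
  1919--1967.

  \bibitem{Nori-2002}
  M.~V. Nori, \emph{Constructible sheaves}, in: Algebra, arithmetic and
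  geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002, 471--491.

  \bibitem{Perrin-Riou-1995}
  B.~Perrin-Riou, \emph{Fonctions $L$ $p$-adiques des repr\'{e}sentations
    $p$-adiques}, Ast\'{e}risque \textbf{229} (1995).

  \bibitem{Rognes-Weibel-2000}
  J.~Rognes and C.~Weibel, \emph{Two-primary algebraic $K$-theory of integers
    in number fields}, J. Amer. Math. Soc. \textbf{13} (2000), 1--54.

  \bibitem{Rubin-2000}
  K.~Rubin, \emph{Euler systems}, Ann. of Math. Studies 147, Princeton
  University Press, 2000.

  \bibitem{Schnell-2011}
  C.~Schnell, \emph{Primitive cohomology and the tube mapping},
  Math. Z. \textbf{268} (2011), 1069--1089.

  \bibitem{Serre-MW}
  J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

  \bibitem{Soule-1979}
  C.~Soul\'{e}, \emph{$K$-th\'{e}orie des anneaux d'entiers de corps de nombres
    et cohomologie \'{e}tale}, Invent. Math. \textbf{55} (1979), 251--295.

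  \bibitem{Soule-1981}
  C.~Soul\'{e}, \emph{On higher $p$-adic regulators}, in: Algebraic $K$-theory
  (Evanston, 1980), Lecture Notes in Math. 854, Springer, 1981, 372--401.

  \bibitem{Tate-1976}
  J.~Tate, \emph{Relations between $K_2$ and Galois cohomology},
  Invent. Math. \textbf{36} (1976), 257--274.

  \bibitem{Voevodsky-2000}
  V.~Voevodsky, \emph{Triangulated categories of motives over a field},
  in: Cycles, transfers, and motivic homology theories, Ann. of Math. Studies
  143, Princeton University Press, 2000, 188--238.

\end{thebibliography}

\end{document}
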